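\documentclass[11pt,leqno]{article}
\usepackage{amssymb,latexsym,amsfonts,amsmath}

\newcommand{\demo}{\noindent {\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Dm}{D_{\mathrm{mean}}}
\newcommand{\Ds}{D_{\mathrm{smean}}}
\newcommand{\Dos}{D_{\mathrm{osmean}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title{A gap theorem for the mean Dehn functions\\ of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Gromov's gap theorem, a finitely presented group with subquadratic Dehn function is hyperbolic. We prove a gap
theorem for his mean Dehn function: a finitely presented amenable group with $\Dm(n)=o(n\ln n)$ is virtually cyclic.
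The threshold is sharp, since $n\ln n$ is the exact order for abelian groups of rank at least two. The theorem comes
from a counting estimate valid for every finite presentation of every group that is not virtually cyclic: for
$k_0\le k\le n$, the proportion of words of length $n$ that are trivial and have area at most $cn\ln k$ is at most
$e^{-n/k}$. For amenable groups on which the random walk has positive entropy, $\Dm(n)$ is not even $o(n^{4/3})$.
\end{abstract}

\section{Introduction}

Throughout, $G=\langle A\,|\,R\rangle$ is a finite presentation with $r$ generators and $d$ is the word metric on $G$.
A \emph{word} is a finite sequence of the $2r$ letters of $A\cup A^{-1}$, not necessarily reduced. If a word $w$
represents $1\in G$, then $\area(w)$ is the least number of conjugates of relators and their inverses whose product is
freely equal to $w$. We write $S_G(n)$ for the set of such words of length $n$, $B_G(n)$ for the set of those of length
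at most $n$, and $\sharp Z$ for the cardinality of a set $Z$.

The \emph{Dehn function} $D(n)$ is the largest area of a word in $B_G(n)$. The basic general fact about it is Gromov's
gap theorem: if $D(n)=o(n^2)$, then $G$ is hyperbolic and $D(n)=O(n)$ (see~\cite{Bo}). An amenable hyperbolic group is
virtually cyclic, where finite groups count as virtually cyclic. So no other amenable group has a smaller Dehn function
than $\mathbb Z^2$.

Gromov~\cite[5.A$'_6$]{G} proposed replacing the maximum by an average. This gives the \emph{mean} and \emph{spherical
mean Dehn functions}
$$
\Dm(n)=\frac{1}{\sharp B_G(n)}\sum_{w\in B_G(n)}\area(w),\qquad
\Ds(n)=\frac{1}{\sharp S_G(n)}\sum_{w\in S_G(n)}\area(w),
$$
the latter being $0$ if $S_G(n)$ is empty. He expected them to be much smaller than $D(n)$ in many cases. This raises
the question of how small they can be.

Most of the published results are upper bounds. Kukina and Roman'kov~\cite{KR} obtained $o(n^{7/4})$ for free abelian
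groups, and Bogopolski and Ventura~\cite{BV} obtained $O(n(\ln n)^2)$ for all abelian groups. Young~\cite{Y}, who allows
an extra letter for the identity, treated nilpotent groups with $D(n)=O(n^k)$. He obtained $O(n\ln n)$ for $k=2$ and
$O(n^{k/2})$ for $k>2$. For a related average in groups with hyperbolic features, see Sisto~\cite{Si} and
Garc\'{\i}a-Mej\'{\i}a and Goldsborough~\cite{GG}.

The lower bounds that we know of in the literature concern nilpotent groups. Young~\cite{Y} derives them from distorted
central extensions, which for abelian groups gives only a linear bound. Schapira and Young~\cite{SY} used winding
numbers to get a bound of order $n\ln\ln n$ in $\mathbb Z^k$, $k\ge2$. Our main result is the optimal lower bound for
the whole class of amenable groups.

\begin{thm}\label{gap}
Let $G=\langle A\,|\,R\rangle$ be a finite presentation of an amenable group. If $\Dm(n)=o(n\ln n)$, then $G$ is
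virtually cyclic, and so $\Dm(n)=O(n)$. The same holds for $\Ds$.
\end{thm}

The function $n\ln n$ cannot be replaced by a faster growing one, because of abelian groups
(Proposition~\ref{abelian}). Amenability cannot be dropped, because of hyperbolic groups. The theorem also shows that,
for amenable groups, linearity of $\Dm$ does not depend on the presentation.

To be more precise we need the random walk $(X_t)_{t\ge0}$ on $G$, in which $X_{t+1}$ is $X_t$ times an independent
uniform letter. We write $\Pr_x$ for its law when $X_0=x$, and omit $x$ when $x=1$. Put $p_t(g)=\Pr(X_t=g)$ and
$$
\psi(n)=-\ln p_n(1)=\ln\frac{(2r)^n}{\sharp S_G(n)}\qquad(n\text{ even}).
$$
The quotient $\psi(n)/n$ is non-increasing. By Kesten's theorem~\cite{K} it tends to $0$ exactly when $G$ is amenable.
If $G$ is infinite, then $\psi(n)\to\infty$. For even $n$ and any $g$, both $p_n(g)$ and $p_{n+1}(g)$ are at most
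$p_n(1)$. Finally, let $H(n)=-\E\ln p_n(X_n)$. The \emph{entropy} of the walk is $H_\infty=\lim H(n)/n$.

\begin{thm}\label{precise}
Let $G=\langle A\,|\,R\rangle$ be a finite presentation of an amenable group that is not virtually cyclic.
\begin{itemize}
\item[\rm(i)] $\Dm(n)/n\to\infty$.
\item[\rm(ii)] Suppose that $\psi(n)=O(n^{1-\varepsilon})$, or that $\Dm(n)=O(n^{2-\varepsilon})$, for some
$\varepsilon>0$. Then there is $c>0$ such that $\Dm(n)\ge cn\ln n$ for all large $n$.
\item[\rm(iii)] If $H_\infty>0$, then $\Dm(n)$ is not $o(n^{4/3})$.
\end{itemize}
The same assertions hold for $\Ds$, with $n$ restricted to even values.
\end{thm}

The first condition in (ii) holds for all polycyclic groups~\cite{A,PS}. It holds for free metabelian
groups~\cite{SZ}, and hence for all metabelian groups, since passing to a quotient can only increase $p_n(1)$. If both
conditions fail, then $\Dm(n)$ exceeds $n^{2-\varepsilon}$ infinitely often for each $\varepsilon>0$. In that case we
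do not know whether the bound $cn\ln n$ holds at every large $n$.

Both theorems rest on an estimate which does not assume amenability.

\begin{thm}\label{count}
Let $G=\langle A\,|\,R\rangle$ be a finite presentation of a group that is not virtually cyclic. There are $c,k_0>0$
such that, for every integer $n$ and every real $k$ with $k_0\le k\le n$,
$$
\sharp\{w\in S_G(n)\mid \area(w)\le cn\ln k\}\le (2r)^n e^{-n/k}.
$$
\end{thm}

Constants, including those implicit in $O(\cdot)$, may depend on the presentation.

\medskip

The plan is to show that, apart from very few words, every disc spanning a word of length $n$ has at least $cn/j$
vertices at distance $j$ from its boundary, for a long range of $j$. The logarithm comes from the sum over $j$.
Section~\ref{s-fill} proves such an estimate under an assumption about short pieces of the random walk.
Section~\ref{s-walk} verifies the assumption, and Section~\ref{s-mean} deduces the three theorems. The appendix deals
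with two other averages considered in~\cite{BV}, over reduced words and over open paths.

Several ingredients have precedents. Bounding area by disjoint level curves is the device behind the rectangle
inequality in~\cite{Bo}, and winding numbers were brought to this problem in~\cite{SY}. Equivariant maps to Hilbert
space were used to prove diffusive estimates by Erschler (see~\cite{LPSZ}) and by Lee and Peres~\cite{LP}. Our maps are
tensor squares of the spectral embeddings of Lyons and Oveis Gharan~\cite{LO}. Lyons, Peres, Sun and Zheng~\cite{LPSZ}
estimated the probability of lying in a ball by applying the theorem of Breuillard, Green and Tao~\cite{BGT} to the
volume function. We apply that theorem to the spectral distribution function instead. For related small-ball estimates
see Hutchcroft~\cite{H}.

\section{Fillings of random words}\label{s-fill}

Fix an integer $L\ge1$ bounding the lengths of the relators. Let $w\in S_G(n)$ with $n\ge3$. A \emph{filling} of $w$ is
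a decomposition $\Delta$ of the closed disc into triangles, with loops and multiple edges allowed, together with a map
$v\mapsto\bar v$ from its vertices to $G$, such that:
\begin{itemize}
\item the boundary is a simple cycle $v_0,v_1,\dots,v_n=v_0$, and $\bar v_t$ is represented by the first $t$ letters of
$w$;
\item adjacent vertices have images at distance at most $L$.
\end{itemize}
The \emph{depth} of a vertex is its distance from the boundary in the $1$-skeleton of $\Delta$.

\begin{lem}\label{vk}
The word $w$ has a filling with at most $(L+1)\area(w)+3n$ vertices.
\end{lem}

\demo Take a planar van Kampen diagram for $w$ with $\area(w)$ faces. It has at most $L\area(w)+n$ vertices. Surround it
by a cycle of length $n$. Join the $t$-th vertex of this cycle to the $t$-th corner of the boundary circuit of the
diagram, and give it the same image in $G$. This adds $n$ quadrilateral faces. Now cone off every face from a new
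central vertex, having the same image as one of its corners. \qed

For the rest of the section fix integers $\ell,\rho,m$ and a pseudometric $\sigma$ on $G$ with
$$
\ell\ge L,\qquad \rho\ge9L\ell,\qquad m\ge2,\qquad \sigma\le d.
$$
We do not require $\sigma$ to be invariant. Its closed balls are denoted $B_\sigma(x,b)$.

There are two ways in which a piece of $w$ of length $2m$ might be filled cheaply. It might be glued to a distant piece
of $w$, or it might fold up on itself. The next two definitions are designed to exclude these possibilities.

Put $\eta=e^{-240}$. A finite set $Z\subseteq G$ is \emph{small} if
$$
\Pr\nolimits_x\big(\sigma(X_m,Z)\le6\rho\big)\le\eta\qquad\text{for all }x\in G.
$$
Subsets of small sets are small.

A \emph{cochain} is an antisymmetric integer-valued function $\omega$ on the pairs $(x,y)\in G^2$ with $d(x,y)\le L$.
Its \emph{support} is the set of $x$ such that $\omega(x,y)\ne0$ for some $y$. If $x,y,z$ are pairwise within distance
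$L$ and $\omega(x,y)+\omega(y,z)+\omega(z,x)\ne0$, we call all three points \emph{singular}.

Let $\gamma=(x_t)_{|t|\le m}$ be a path, meaning that $d(x_t,x_{t+1})\le1$. A \emph{run} is a maximal interval of times
$t$ with $x_t\in B_\sigma(x_0,\rho)$, and the \emph{central run} is the one containing $0$. The sum of $\omega$ over a
run is the sum of the $\omega(x_t,x_{t+1})$ with $t$ and $t+1$ in it. We call $\omega$ a \emph{cut} for $\gamma$ if
\begin{itemize}
\item[(C1)] its support lies in $B_\sigma(x_0,\rho)$;
\item[(C2)] every singular point is at $d$-distance more than $\ell$ from $\gamma$;
\item[(C3)] its sum over the central run is non-zero, and its sum over each other run is zero.
\end{itemize}
The path is \emph{thick} if it has $\ell$ cuts with pairwise disjoint supports. A model for a cut is the intersection
number with a segment in the plane. The singular points are then those near the two ends of the segment.

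\begin{ass}\label{ass}
\emph{For every $x\in G$, the random walk started at $x$ satisfies:}
\begin{itemize}
\item[\rm(a)] \emph{the set $\{X_0,\dots,X_m\}$ is small with probability at least $1/2$;}
\item[\rm(b)] \emph{the path $(X_{m+t})_{|t|\le m}$ is thick with probability at least $3/4$.}
\end{itemize}
\end{ass}

Let $n\ge2m$ and $M=\lfloor n/2m\rfloor$, so that $M\ge n/4m$. The \emph{marked times} are $m,3m,\dots,(2M-1)m$. Given a
filling of a word in $S_G(n)$ and a marked time $u$, let $C_u(b)$ be the component of $v_u$ in the subgraph induced on
the vertices with image in $B_\sigma(\bar v_u,b)$. We call $u$ \emph{isolated} if $C_u(3\rho)$ contains no $v_t$ with
$0\le t\le n$ and $|t-u|\ge m$.

If $u$ and $u'$ are distinct isolated times, then $C_u(\rho)$ and $C_{u'}(\rho)$ are disjoint. Otherwise their union
would be connected and would map into $B_\sigma(\bar v_u,3\rho)$, giving $v_{u'}\in C_u(3\rho)$.

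\begin{lem}\label{deep}
Suppose that $u$ is isolated and that $\gamma=(\bar v_{u+t})_{|t|\le m}$ is thick. Then $C_u(\rho)$ contains at least
$\ell$ vertices of depth $j$, for each integer $0\le j\le\ell/L$.
\end{lem}

\demo Let $\omega$ be a cut for $\gamma$, pulled back to the oriented edges of $\Delta$. Let $\Lambda$ be the graph
formed by the edges of $C_u(\rho)$ on which $\omega\ne0$. Since $u$ is isolated, the boundary vertices in $C_u(\rho)$
correspond to a union of runs of $\gamma$, including the central one. By (C3), the sum of $\omega$ over the boundary
edges belonging to $\Lambda$ is non-zero. The same is therefore true for some component $\Lambda_0$ of $\Lambda$. In
particular, $\Lambda_0$ meets the boundary.

Let $\omega_0$ equal $\omega$ on $\Lambda_0$ and $0$ on all other edges. Its sum around the boundary of $\Delta$ is the
total of its sums around the triangles, so one of the latter is non-zero. That triangle has a side in $\Lambda_0$. Any
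other side on which $\omega\ne0$ shares a vertex with this side, so by (C1) it too is in $\Lambda_0$. Thus
$\omega_0=\omega$ on the triangle, and $\Lambda_0$ contains a vertex $v$ with $\bar v$ singular.

Suppose that an edge path of length at most $\ell/L$ joins $v$ to a boundary vertex $v_t$. Its image stays within
$d$-distance $\ell$ of $\bar v$, and hence in $B_\sigma(\bar v_u,2\rho)$. Isolation gives $|t-u|<m$, which contradicts
(C2). So $v$ has depth greater than $\ell/L$.

Being connected, $\Lambda_0$ has a vertex of each depth $j\le\ell/L$. All its vertices map to the support of $\omega$,
so cuts with disjoint supports yield different vertices. \qed

The next lemma has to control all fillings of a word at once. Planarity makes this possible, because it bounds the
number of gluing patterns by an absolute constant to the power $M$.

\begin{lem}\label{isolated}
Suppose that Assumption~\ref{ass}{\rm(a)} holds. For all but at most $4(2r)^ne^{-M}$ words in $S_G(n)$, every filling
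has fewer than $M/4$ marked times that are not isolated.
\end{lem}

\demo Say that $u$ \emph{looks back} if $C_u(3\rho)$ contains some $v_t$ with $0\le t\le u-m$. Consider the event that
$X_n=1$ and that the word read by the walk has a filling in which at least $M/8$ marked times look back. We show that it
has probability at most $2e^{-M}$.

The proof will use only that the marked times are $M$ integers in $[m,n-m]$ at mutual distances at least $2m$. For
$w\in S_G(n)$, the word $w^{-1}$ visits the same elements as $w$ in reverse order. Hence the same bound applies to times
that look forward, and the lemma follows.

\smallskip
\emph{Step 1: uncrossing.} Fix a filling, and let $U$ be the set of marked times that look back. For $u\in U$ choose
$q(u)\le u-m$ and a path in $C_u(3\rho)$ from $v_u$ to $v_{q(u)}$. Call $u'\in U$ a \emph{candidate} for $u$ if
$$
q(u')<q(u)<u'<u.
$$
In this case the two paths have interlaced ends on the boundary of the disc. They therefore share a vertex, and
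$\sigma(X_u,X_{u'})\le6\rho$. Let $q^*(u)$ be the largest candidate for $u$, or $q(u)$ if there is none. Then
\begin{equation}\label{partner}
q(u)\le q^*(u)\le u-m,\qquad \sigma(X_u,X_{q^*(u)})\le6\rho .
\end{equation}
We claim that there are no $u_1,u_2\in U$ with
\begin{equation}\label{cross}
q^*(u_1)<q^*(u_2)<u_1<u_2 .
\end{equation}
Suppose there are. If $q(u_1)<q(u_2)$, then $u_1$ is a candidate for $u_2$, contrary to $q^*(u_2)<u_1$. Hence
$q(u_2)\le q(u_1)<q^*(u_2)$. It follows that $u'=q^*(u_2)$ is a candidate for $u_2$, and that
$q(u')<q(u_2)\le q(u_1)<u'<u_1$. But then $u'$ is a candidate for $u_1$, contrary to $q^*(u_1)<u'$.

\smallskip
\emph{Step 2: cutting the walk into small pieces.} By (a), singletons are small. Put $\tau_0=0$, and let $\tau_{i+1}$ be
the first $t>\tau_i$ for which $\{X_{\tau_i},\dots,X_t\}$ is not small. These are stopping times, and the set visited
during $J_i=[\tau_i,\tau_{i+1})$ has all its finite subsets small.

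Call the $i$-th piece long if $\tau_{i+1}=\infty$ or $\tau_{i+1}-\tau_i>m$. Given the earlier pieces, this has
probability at least $1/2$. If $\tau_{16M}\le n$, then fewer than $4M$ of the first $16M$ pieces are long, since
$n\le4mM$. By Hoeffding's inequality,
$$
\Pr(\tau_{16M}\le n)\le e^{-2M}.
$$

\smallskip
\emph{Step 3: counting patterns.} Suppose that $\tau_{16M}>n$. For $u\in U$ define $i(u)$ by $q^*(u)\in J_{i(u)}$, and
call $(U,(i(u))_{u\in U})$ the \emph{pattern}. We encode it by going through the times $t=0,\dots,n$ and writing at each
of them, in this order:
\begin{itemize}
\item a bar, if $t$ is one of the $\tau_i$;
\item a closing bracket if $t\in U$, or a dot if $t$ is marked and not in $U$;
\item an opening bracket for each $u\in U$ with $q^*(u)=t$, in decreasing order of $u$.
\end{itemize}
Since (\ref{cross}) never occurs, the two brackets written for each $u$ match in the usual sense. Thus the string
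determines the pattern. It uses four symbols and has length at most $18M$. So the patterns belong to a fixed list with
at most $5^{18M}\le e^{29M}$ members.

Fix a pattern in this list with $\sharp U\ge M/8$. For $u\in U$ put
$$
Z_u=\{X_t\mid t\in J_{i(u)},\ t\le u-m\}.
$$
This set is small and is determined by the walk up to time $u-m$. Conditionally on the walk up to that time, the event
$\sigma(X_u,Z_u)\le6\rho$ therefore has probability at most $\eta$. The corresponding events for earlier elements of $U$
are decided by time $u-m$. So all these events occur together with probability at most $\eta^{M/8}=e^{-30M}$. By
(\ref{partner}), they do all occur if some filling produces the pattern. The probability we are estimating is thus at
most $e^{-2M}+e^{29M}e^{-30M}\le2e^{-M}$. \qed

\begin{thm}\label{scale}
Suppose that Assumption~\ref{ass} holds and that $n\ge2m$. For all but at most $5(2r)^ne^{-n/(32m)}$ words in $S_G(n)$,
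every filling has at least $\ell n/(16m)$ vertices of depth $j$, for each integer $0\le j\le\ell/L$.
\end{thm}

\demo For a marked time $u$, the path $(X_{u+t})_{|t|\le m}$ is thick with probability at least $3/4$, given the walk up
to time $u-m$. By Hoeffding's inequality, at least $M/2$ of these paths are thick, except with probability at most
$e^{-M/8}$. Discard these exceptional words and those of Lemma~\ref{isolated}. Their total number is at most
$5(2r)^ne^{-M/8}$. In every filling of a remaining word, Lemma~\ref{deep} applies to at least $M/4$ marked times, and
the corresponding sets $C_u(\rho)$ are disjoint. It remains to use $M\ge n/4m$. \qed

\section{Random words in amenable groups}\label{s-walk}

We now show that every amenable group that is not virtually cyclic satisfies Assumption~\ref{ass} for all large $\ell$,
with $m$ a constant multiple of $\ell^2$. We begin with a criterion for thickness: it is enough that the two halves of
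the path move apart.

\begin{lem}\label{apart}
Let $\gamma=(x_t)_{|t|\le m}$ be a path and let $\gamma^-=\{x_t\mid t\le0\}$. Suppose that $\sigma(x_0,x_{-m})>\rho$,
and that
\begin{equation}\label{sep}
d(x_t,\gamma^-)>4\ell\quad\text{whenever }t>0\text{ and }\sigma(x_0,x_t)>\rho/4 .
\end{equation}
Then $\gamma$ is thick.
\end{lem}

\demo Put $f(x)=\sigma(x_0,x)$ and $W=\{x\mid d(x,\gamma^-)\le2\ell\}$. For $s=\rho/2+3Li$, where $0\le i<\ell$, define
$$
\omega_s(x,y)=\mathbf 1_W(x)\,\mathbf 1_W(y)\,\big(\mathbf 1_{f(y)\le s}-\mathbf 1_{f(x)\le s}\big).
$$
The support of $\omega_s$ lies in $\{|f-s|\le L\}$. These sets are pairwise disjoint and contained in
$B_\sigma(x_0,\rho)$.

A triple around which $\omega_s$ has non-zero sum must have points on both sides of the level $s$, and points both
inside and outside $W$. So every singular point $x$ satisfies
$$
f(x)\ge\rho/2-L,\qquad \ell\le2\ell-L<d(x,\gamma^-)\le2\ell+L\le3\ell .
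$$
If $d(x,x_t)\le\ell$ for some $t>0$, then $f(x_t)\ge\rho/2-2\ell>\rho/4$ and $d(x_t,\gamma^-)\le4\ell$, contrary to
(\ref{sep}). This proves (C2).

By (\ref{sep}), no $x_t$ with $t>0$ is in the support of $\omega_s$. Along $\gamma^-$, sums of $\omega_s$ telescope.
Since $f(x_{-m})>\rho$, we have $f(x_t)>\rho-1\ge s$ whenever $t<0$ is an end of a run. So the sum over the central run
is $1$, and the other sums are $0$. \qed

When $\sigma$ is left invariant, the conditions of this lemma are invariant under translation. To estimate their
probability we may then take $x_0=1$ and regard $(x_t)_{t\ge0}$ and $(x_{-t})_{t\ge0}$ as independent random walks.

The simplest case is that of positive entropy, where even $m=O(\ell)$ is possible.

\begin{prop}\label{entropy}
If $H_\infty>0$, there is an integer $K$ such that Assumption~\ref{ass} holds for all large $\ell$, with $\sigma=d$,
$\rho=K\ell$ and $m=K^2\ell$.
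\end{prop}

\demo By the Shannon theorem for random walks~\cite{KV}, $-\frac1t\ln p_t(X_t)\to H_\infty$ almost surely. Hence the
probability that $p_t(X_t)>e^{-tH_\infty/2}$ for some $t\ge t_0$ tends to $0$ as $t_0\to\infty$. It follows that,
uniformly in $x\in G$ and in finite sets $Z$,
$$
\Pr\nolimits_x(X_t\in Z\text{ for some }t\ge t_0)\le o(1)+O\big(\sharp Z\cdot e^{-t_0H_\infty/2}\big).
$$
The $b$-neighborhood of a path of length $m$ has at most $(m+1)(2r+1)^b$ elements. Choose $K\ge9L$ with
$KH_\infty>40\ln(2r+1)$.

Taking $t_0=m$ and $b=6\rho$, we see that for large $\ell$ the vertex set of every path of length $m$ is small, and that
$d(x_0,x_{-m})>\rho$ with probability tending to $1$. Taking $t_0=\rho/4$ and $b=4\ell$, and conditioning on $\gamma^-$,
we see that (\ref{sep}) holds with probability tending to $1$. Lemma~\ref{apart} finishes the proof. \qed

In general we replace the word metric by a pseudometric in which the walk is diffusive. The construction uses the
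following form of the theorem on groups of polynomial growth.

\begin{thm}[Breuillard, Green and Tao {\cite[Corollary 11.2]{BGT}}]\label{bgt}
For every $K\ge1$ there is $K'$ with the following property. If a finitely generated group has a finite subset $Y$ which
contains the ball of radius $K'$ about $1$ in a word metric, and which satisfies $\sharp(Y^2)\le K\,\sharp Y$, then the
group is virtually nilpotent.
\end{thm}

Let $G$ be amenable. Let $P$ be the average of the left translations of the real Hilbert space $\ell^2(G)$ by the $2r$
letters. Let $\Pi$ be the spectral resolution of $I-P$, which is carried by $[0,2]$. For $\lambda>0$ put
$$
\xi_\lambda=\Pi[0,\lambda]\,\delta_1,\qquad N(\lambda)=\langle\xi_\lambda,\xi_\lambda\rangle=\xi_\lambda(1).
$$
The projection $\Pi[0,\lambda]$ commutes with right translations, so it is convolution with $\xi_\lambda$. By
amenability it is non-zero, and so $N(\lambda)>0$. Since it is self-adjoint and idempotent, $\xi_\lambda$ is symmetric
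and $\xi_\lambda*\xi_\lambda=\xi_\lambda$. Consequently $\langle g\xi_\lambda,\xi_\lambda\rangle=\xi_\lambda(g)$.

Fix $\lambda$ and put $\varphi=\xi_\lambda/N(\lambda)$. By the above, $\varphi$ is a real positive definite function
with
\begin{equation}\label{l2}
\varphi(1)=1,\qquad|\varphi|\le1,\qquad\sum_g\varphi(g)^2=\frac1{N(\lambda)} .
\end{equation}
Each power $\varphi^j$ is the matrix coefficient of a unit vector in the $j$-th tensor power of $\ell^2(G)$. By the
spectral theorem there is a probability measure $\nu_j$ on $[0,2]$ with
$$
\int(1-s)^t\,d\nu_j(s)=\sum_gp_t(g)\varphi(g)^j=\langle P^t\delta_1,\varphi^j\rangle\qquad(t=0,1,2,\dots).
$$
A finite signed measure on $[0,2]$ is determined by its moments. Therefore
\begin{equation}\label{nu}
\nu_j[0,s]=\langle\xi_s,\varphi^j\rangle .
\end{equation}
In particular, $\nu_1$ is carried by $[0,\lambda]$. Since $1-y^j\le j(1-y)$ for $|y|\le1$, we get
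\begin{equation}\label{mean}
\int s\,d\nu_j(s)=\frac1{2r}\sum_{a\in A\cup A^{-1}}\big(1-\varphi(a)^j\big)\le j\lambda .
\end{equation}
Finally, let $\zeta$ be a unit vector with $\varphi(g)^2=\langle g\zeta,\zeta\rangle$, and put
$$
|g|_\lambda=\sqrt{1-\varphi(g)^2}=\|g\zeta-\zeta\|/\sqrt2 .
$$
This function is symmetric and subadditive. By (\ref{mean}), $|a|_\lambda\le\sqrt{4r\lambda}$ for every letter $a$.

\begin{lem}\label{doubling}
If $G$ is amenable and not virtually nilpotent, there are $K\ge1$ and $\lambda_0>0$ such that
$$
N(s)\le K(s/\lambda)^6N(\lambda)\qquad\text{for }0<s\le\lambda\le\lambda_0 .
$$
\end{lem}

\demo Choose $j$ so large that $K=(2j)^6$ satisfies $(8/9)^{j-1}\le1/(8K)$. Suppose that
$N(2j\lambda)\le KN(\lambda)$ for some $\lambda$, and let $Y=\{g\mid|g|_\lambda\le1/3\}$. On $Y^2$ we have
$\varphi^2\ge5/9$, so (\ref{l2}) gives $\sharp(Y^2)\le2/N(\lambda)$.

By (\ref{mean}) and Markov's inequality, $\nu_j[0,2j\lambda]\ge1/2$. Outside $Y$ we have $\varphi^2<8/9$. So (\ref{nu}),
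the Cauchy--Schwarz inequality and (\ref{l2}) give
$$
\frac14\le N(2j\lambda)\sum_g\varphi(g)^{2j}\le KN(\lambda)\Big(\sharp Y+\frac{(8/9)^{j-1}}{N(\lambda)}\Big)
\le KN(\lambda)\,\sharp Y+\frac18 .
$$
Hence $\sharp(Y^2)\le16K\,\sharp Y$. Also, $Y$ contains the ball of radius $(36r\lambda)^{-1/2}$ about $1$. For small
$\lambda$ this contradicts Theorem~\ref{bgt}.

Thus $N(2j\lambda)>(2j)^6N(\lambda)$ for all $\lambda$ up to some $\lambda_0$. Given $s\le\lambda\le\lambda_0$, take the
largest integer $i$ with $(2j)^is\le\lambda$. Then $N(s)\le(2j)^{-6i}N(\lambda)\le K(s/\lambda)^6N(\lambda)$. \qed

\begin{lem}\label{metric}
Let $G$ be amenable and not virtually nilpotent. There is a constant $C_0$ such that, for every large $\kappa$, there is
a left invariant pseudometric $\sigma_\kappa\le d$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\Pr\big(\max_{s\le t}\sigma_\kappa(1,X_s)>b\big)\le8t/b^2$ for all $t\ge0$ and $b>0$.
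\item[\rm(ii)] For $0<b\le\sqrt t$, the expected number of $\sigma_\kappa$-balls of radius $b$ needed to cover
$\{X_0,\dots,X_t\}$ is at most $34t/b^2$.
\item[\rm(iii)] $\Pr\big(\sigma_\kappa(x,X_t)\le\kappa/2\big)\le C_0(\kappa^2/t)^3$ for all $x\in G$ and $t\ge1$.
\end{itemize}
\end{lem}

\demo Take $\lambda=1/(4r\kappa^2)$ and $\sigma_\kappa(x,y)=\kappa|x^{-1}y|_\lambda$. Then $\sigma_\kappa\le d$.

(i) By (\ref{mean}),
$$
\E\,\sigma_\kappa(1,X_t)^2=\kappa^2\int\big(1-(1-s)^t\big)\,d\nu_2(s)\le2\kappa^2\lambda t\le t .
$$
We may assume that $8t/b^2\le1$. Then $\Pr(\sigma_\kappa(1,X_s)>b/2)\le4t/b^2\le1/2$ for all $s\le t$. If the walk gets
farther than $b$ from $1$ by time $t$, then by the strong Markov property it is farther than $b/2$ at time $t$ with
probability at least $1/2$. This gives (i).

(ii) Start with the ball centered at $X_0$. Each time the walk leaves the current ball, take a new one centered at its
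position. By (i), each ball lasts for more than $b^2/16$ steps with probability at least $1/2$, independently of the
earlier ones. Time $t$ has been passed once there have been $\lceil16t/b^2\rceil\le17t/b^2$ such balls.

(iii) The event in question is $\varphi(x^{-1}X_t)^2\ge3/4$. Since $\varphi^2\ge0$, its probability is at most
$\frac43\langle\E(X_t\zeta),x\zeta\rangle\le\frac43\|\E(X_t\zeta)\|$. For the same reason, all the moments
$\int(1-s)^i\,d\nu_2$ are non-negative. Expanding $(2-s)^6=(1+(1-s))^6$, we obtain
$$
\|\E(X_t\zeta)\|^2=\int(1-s)^{2t}\,d\nu_2(s)\le\int(1-s)^{2t}(2-s)^6\,d\nu_2(s).
$$
On $[1,2]$ the last integrand is $O(t^{-6})$, and on $[0,1]$ it is at most $64e^{-2ts}$. Since $|\xi_s|\le N(s)$,
formulas (\ref{l2}) and (\ref{nu}) give $\nu_2[0,s]\le N(s)/N(\lambda)$. By Lemma~\ref{doubling},
$\nu_2[0,s]\le K(s/\lambda)^6$ for $0<s\le\lambda$, and for $s>\lambda$ this inequality is trivial. Thus
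$$
\int e^{-2ts}\,d\nu_2(s)=\int_0^\infty2te^{-2ts}\,\nu_2[0,s]\,ds=O\big((\lambda t)^{-6}\big).
$$
Hence $\|\E(X_t\zeta)\|=O((\kappa^2/t)^3)$, with a constant independent of $\kappa$. \qed

\begin{prop}\label{nonnilp}
Let $G$ be amenable and not virtually nilpotent. There are integers $T,K$ such that Assumption~\ref{ass} holds for all
large $\ell$, with $\rho=K\ell$, $m=T\rho^2$ and $\sigma=\sigma_{14\rho}$.
\end{prop}

\demo Choose $T$ with $68\,TC_0(196/T)^3\le\eta$. By Lemma~\ref{metric}(ii), with probability at least $1/2$ the set
$\{X_0,\dots,X_m\}$ is covered by $68T$ balls of radius $\rho$. Its $6\rho$-neighborhood is then covered by $68T$ balls
of radius $7\rho$. By Lemma~\ref{metric}(iii) the set is small, which proves (a).

For (b) we check the conditions of Lemma~\ref{apart}. The first one fails with probability at most
$C_0(196/T)^3\le\eta$. Put $t_0=\lceil10^{-4}\rho^2\rceil$. By Lemma~\ref{metric}(i), the probability that
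$\sigma(x_0,x_t)>\rho/4$ for some $0<t\le t_0$ is at most $128t_0/\rho^2<1/50$. It remains to show that, for suitable
$K$,
\begin{equation}\label{avoid}
\Pr\big(d(x_t,\gamma^-)\le4\ell\text{ for some }t_0<t\le m\big)\le1/10 .
\end{equation}
For this we use the second pseudometric $\sigma'=\sigma_{12\ell}$.

Fix $y\in G$. If a random walk enters $B_{\sigma'}(y,5\ell)$ after time $t_0$, then by Lemma~\ref{metric}(i) it goes on
to spend at least $\ell^2/16$ units of time in $B_{\sigma'}(y,6\ell)$ with probability at least $1/2$. By
Lemma~\ref{metric}(iii), the probability of such an entry is therefore at most
$$
\frac{32}{\ell^2}\sum_{t>t_0}C_0\Big(\frac{144\ell^2}{t}\Big)^3\le C_1K^{-4},
$$
where $C_1$ does not depend on $K$ or $\ell$.

Now condition on $\gamma^-$ and cover it by as few $\sigma'$-balls of radius $\ell$ as possible. The expected number of
balls is at most $34TK^2$. If $d(x_t,\gamma^-)\le4\ell$, then $x_t$ is within $\sigma'$-distance $5\ell$ of one of the
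centers. So the probability in (\ref{avoid}) is at most $34C_1TK^{-2}$, and any sufficiently large $K\ge9L$ will do.
\qed

Virtually nilpotent groups need another argument, since in $\mathbb Z^2$ the two halves of a random path do not stay
apart. Here the cuts come from winding numbers.

\begin{prop}\label{nilp}
Let $G$ be virtually nilpotent and not virtually cyclic. There are a pseudometric $\sigma\le d$ and integers $T,K$ such
that Assumption~\ref{ass} holds for all large $\ell$, with $\rho=K\ell$ and $m=T\rho^2$.
\end{prop}

\demo A finitely generated nilpotent group whose abelianization has rank at most one is virtually cyclic. So there are a
subgroup $G_0$ of finite index and an epimorphism $\chi\colon G_0\to\mathbb Z^2$. Choose $h\colon G\to\mathbb R^2$ with
$h(gx)=\chi(g)+h(x)$ for all $g\in G_0$ and $x\in G$.

The increment $h(xa)-h(x)$ depends only on the pair $(G_0x,a)$, and changes sign when this pair is replaced by
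$(G_0xa,a^{-1})$. Thus the mean increment is a function on $G_0\backslash G$ with sum zero. The walk induced on this
finite set is symmetric and irreducible. After adding to $h$ a suitable function of the coset, we may therefore assume
that $h(X_t)$ is a martingale. Its increments are bounded, and the time averages of their conditional covariances
converge. The limit is non-degenerate because $h(G)$ does not lie in a line.

After composing with a linear map, $h\colon G\to\mathbb R^2=\mathbb C$ is $1$-Lipschitz and the limiting covariance is
scalar. By the martingale invariance principle~\cite[Chapter 4]{HH}, the diffusively rescaled polygonal path through the
points $h(X_t)-h(X_0)$ converges in law to a constant multiple of planar Brownian motion. The convergence is uniform in
$X_0$, since only the coset $G_0X_0$ matters. We put $\sigma(x,y)=|h(x)-h(y)|$.

\smallskip
(a) By the central limit theorem there is $C_1$, independent of $T$, such that $\Pr_x(h(X_m)\in Q)\le C_1\rho^2/m$ for
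all $x$ and all axis-parallel squares $Q$ of side $\rho$, once $\rho$ is large in terms of $T$. Covering by the squares
of a grid, we see that $Z$ is small whenever the closed $8\rho$-neighborhood of $h(Z)$ has area less than $\eta m/C_1$.

The trace of planar Brownian motion on $[0,1]$ is compact and has area zero. So we can fix $T$ such that its closed
$8T^{-1/2}$-neighborhood has area less than $\eta/C_1$ with probability more than $3/4$. This condition defines an open
set of paths. The invariance principle now gives (a) for large $\rho$.

\smallskip
(b) Let $x_t=X_{m+t}$, and translate $h$ so that $h(x_0)=0$. The polygonal path $t\mapsto h(x_{t\rho^2})/\rho$ converges
in law to a two-sided Brownian path $\beta\colon[-T,T]\to\mathbb C$ with $\beta(0)=0$. For $z$ off its trace, let
$\Theta(z)$ be the total change of $\arg(\beta(t)-z)$. We claim that there are $\epsilon>0$, $0<z_2<z_1<1/3$ and
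$0<\theta<z_1$ such that the following hold together with probability more than $9/10$:
\begin{itemize}
\item[(B1)] $|\beta(t)|<1$ for $|t|\le\epsilon$, and $|\beta(t)|>3z_1$ for $|t|\ge\epsilon$;
\item[(B2)] $z_1$ and $z_2$ are at distance more than $3\theta$ from the trace of $\beta$;
\item[(B3)] $|\Theta(z_1+\ii s)-\Theta(z_2+\ii s)|>2\pi$ for $0\le s\le\theta$.
\end{itemize}
Indeed, $\beta$ is continuous and almost surely does not return to $0$. So we can choose $\epsilon$, and then $z_1$,
such that (B1) has probability more than $0.98$. By Spitzer's law~\cite{Sp} and Brownian scaling, applied to the two
independent halves of $\beta$, the ratio $\Theta(z)/\ln(1/z)$ converges to a Cauchy distribution as $z\downarrow0$.
Hence we can choose $z_2$ such that $|\Theta(z_1)-\Theta(z_2)|>2\pi$ with probability more than $0.98$. Almost surely
the trace misses $z_1$ and $z_2$, and $\Theta$ is continuous off the trace. A small enough $\theta$ proves the claim.

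These conditions define an open set of paths. So for large $\rho$ they hold for the rescaled walk with probability at
least $3/4$. Fix an integer $K\ge9L/\theta$. We show that the conditions imply thickness.

Choose $\ell$ numbers $s\in[0,\theta\rho]$, more than $2L$ apart, none of which is the imaginary part of a point of the
countable set $h(G)$. Let $I_s$ be the horizontal segment $[\rho z_2+\ii s,\rho z_1+\ii s]$. Define $\omega_s(x,y)$ to
be $1$ if the segment from $h(x)$ to $h(y)$ meets $I_s$ going upwards, $-1$ if it meets $I_s$ going downwards, and $0$
otherwise.

On the support of $\omega_s$, the map $h$ is within $L$ of $I_s$. Hence the supports are disjoint, and
$|h|<3z_1\rho<\rho$ on them, which gives (C1). If $\omega_s$ has non-zero sum around a triple, the corresponding plane
triangle contains an end of $I_s$. By (B2), the image of a singular point is then at distance more than
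$2\theta\rho-L>\ell$ from every $h(x_t)$. This gives (C2).

By (B1), the path meets the support of $\omega_s$ only during the central run. So for (C3) it suffices to show that the
total signed number of crossings of $I_s$ is non-zero. Let $y_1,y_2$ be the ends of $I_s$. The principal argument of
$(y-y_1)/(y-y_2)$ is continuous off $I_s$, takes values in $(-\pi,\pi)$ there, and jumps by $2\pi$ across $I_s$. If the
crossing number were zero, the total changes of argument about $y_1$ and $y_2$ would differ by less than $2\pi$. This is
excluded by (B3). \qed

\section{The mean Dehn function of amenable groups}\label{s-mean}

We first add up the contributions of the different scales.

\medskip
\noindent{\it Proof of Theorem~\ref{count}.} If $G$ is not amenable, Kesten's theorem gives $p_n(1)\le e^{-n/k_0}$ for
some $k_0$ and all $n$, and there is nothing more to prove.

Let $G$ be amenable. By Propositions~\ref{nonnilp} and~\ref{nilp}, there are $C$ and $i_0\ge1$ such that, for every
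$i\ge i_0$, Assumption~\ref{ass} holds with $\ell_i=2^iL$, $m_i=C\ell_i^2$ and suitable $\rho$ and $\sigma$. Let $I$ be
the largest integer with $m_I\le k/128$. Then $I=\log_4k+O(1)$, and $I\ge i_0$ if $k_0$ is large.

Apply Theorem~\ref{scale} for $i=i_0,\dots,I$. Since $n/k\ge1$, the number of words that are exceptional for some $i$ is
at most
$$
5(2r)^n\sum_{i\le I}\exp\Big(-4^{I-i+1}\,\frac nk\Big)\le6(2r)^ne^{-4n/k}\le(2r)^ne^{-n/k}.
$$
Let $w$ be any other word in $S_G(n)$. For each of these $i$, every filling of $w$ has at least
$$
2^{i-1}\,\frac{\ell_in}{16m_i}=\frac{n}{32CL}
$$
vertices with depth in $(2^{i-1},2^i]$. These ranges of depths are disjoint, so Lemma~\ref{vk} gives
$$
(L+1)\area(w)+3n\ge(I-i_0+1)\,\frac n{32CL}.
$$
For $k_0$ large and $c$ small, this implies $\area(w)>cn\ln k$. \qed

\begin{cor}\label{typical}
Let $G$ be amenable and not virtually cyclic. There is $c>0$ such that, as $n\to\infty$ through even values, the
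proportion of words $w\in S_G(n)$ with
$$
\area(w)>cn\ln\frac{n}{2\psi(n)}
$$
tends to $1$. If $H_\infty>0$, the same is true of the inequality $\area(w)>cn^2/\psi(n)$.
\end{cor}

\demo Recall that $\psi(n)\to\infty$ and $n/\psi(n)\to\infty$. Apply Theorem~\ref{count} with $k=n/(2\psi(n))$. The
exceptional words form a proportion at most $e^{-\psi(n)}$ of $S_G(n)$.

If $H_\infty>0$, use Proposition~\ref{entropy} and Theorem~\ref{scale} with $\ell=\lfloor n/(64K^2\psi(n))\rfloor$ and
$m=K^2\ell$. Apart from a proportion $5e^{-\psi(n)}$ of $S_G(n)$, every filling has at least
$(\ell/L)\cdot n/(16K^2)$ vertices. Since $\ell\to\infty$, Lemma~\ref{vk} gives the second assertion. \qed

The first bound is of order $n\ln n$ when $\psi(n)=O(n^{1-\varepsilon})$, but amenability only guarantees
$\psi(n)=o(n)$. The next proposition closes this gap. A word of small area splits into two shorter words that are almost
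trivial. This makes $\psi$ almost additive, which in an amenable group forces it to be small.

\begin{prop}\label{return}
Let $G$ be amenable and let $0<\varepsilon\le1/2$. If $\Ds(n)=O(n^{2-2\varepsilon})$ for even $n$, then
$\psi(n)=O(n^{1-\varepsilon})$.
\end{prop}

\demo Let $n$ be large and even. By Markov's inequality and Lemma~\ref{vk}, at least half of the words in $S_G(n)$ have
a filling with at most $V$ vertices, where $V=O(n^{2-2\varepsilon})$. Divide the boundary of such a filling into four
consecutive closed arcs $Q_1,\dots,Q_4$, each with at least $n/5$ edges.

We claim that two opposite arcs are joined by an edge path of length at most $\sqrt V$. Suppose that $Q_1$ and $Q_3$ are
not. Then, for each integer $0\le j\le\sqrt V$, the set of vertices at distance $j$ from $Q_1$ meets every edge path from
$Q_1$ to $Q_3$. By the Hex lemma for triangulated discs, this set contains the vertices of an edge path from $Q_2$ to
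$Q_4$. We obtain more than $\sqrt V$ disjoint paths, so one of them has fewer than $\sqrt V$ vertices. This proves the
claim.

Thus each of these words has a cyclic shift $w_1w_2$ in which the lengths $n_1,n_2$ of the factors are at most $4n/5$,
and $w_1$ represents an element $g$ with $d(1,g)\le L\sqrt V$. Summing over the shift, $n_1$ and $g$, we get
$$
\tfrac12\,p_n(1)\le n^2(2r+1)^{L\sqrt V}\max_{n_1,g}\ p_{n_1}(g)\,p_{n_2}(g^{-1}).
$$
Put $\alpha(n)=\psi(n)/n$, and let $n'\ge4n/5$ be even. Rounding $n_i$ down to an even number and using that $\alpha$ is
non-increasing, we have $\max_gp_{n_i}(g)\le e^{-(n_i-1)\alpha(n')}$. Hence
$n\alpha(n)\ge(n-2)\alpha(n')-O(n^{1-\varepsilon})$. As $\alpha$ is bounded, there is a constant $C$ with
$$
\alpha(n')\le\alpha(n)+Cn^{-\varepsilon}.
$$
Given a large even number $t_0$, choose even numbers $t_1,t_2,\dots$ with $6/5\le t_{i+1}/t_i\le5/4$. Apply the last
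inequality with $n'=t_i$ and $n=t_{i+1}$. Since $\alpha(t_i)\to0$ by amenability,
$$
\alpha(t_0)\le C\sum_{i\ge1}t_i^{-\varepsilon}=O(t_0^{-\varepsilon}).
$$
This is the required bound. \qed

It remains to pass from spheres to balls.

\begin{lem}\label{ball}
For even $n$, both $\Dm(n)$ and $\Dm(n+1)$ are at least $\Ds(n)/(4r+2)$.
\end{lem}

\demo Appending a letter and its inverse shows that $\sharp S_G(t+2)\ge2\,\sharp S_G(t)$. For even $t$, the inequality
$p_{t+1}(1)\le p_t(1)$ says that $\sharp S_G(t+1)\le2r\,\sharp S_G(t)$. Together these give
$\sharp B_G(n)\le\sharp B_G(n+1)\le2(2r+1)\,\sharp S_G(n)$. \qed

\noindent{\it Proof of Theorem~\ref{precise}.} By Lemma~\ref{ball}, upper bounds for $\Dm$ pass to $\Ds$ on even
numbers, and lower bounds pass in the other direction. So it is enough to treat $\Ds(n)$ for even $n$.

Part (i) follows from Corollary~\ref{typical}, since $n/\psi(n)\to\infty$. In (ii), the second condition implies the
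first, with another $\varepsilon$, by Proposition~\ref{return}. The first condition gives $\Ds(n)\ge cn\ln n$ by
Corollary~\ref{typical}. For (iii), suppose that $\Ds(n)=o(n^{4/3})$. Proposition~\ref{return} gives
$\psi(n)=O(n^{2/3})$. The second part of Corollary~\ref{typical} then gives $\Ds(n)\ge cn^{4/3}$ for large even $n$, a
contradiction. \qed

\noindent{\it Proof of Theorem~\ref{gap}.} A function that is $o(n\ln n)$ is $O(n^{3/2})$. If $G$ were not virtually
cyclic, Theorem~\ref{precise}(ii) would give a contradiction. Virtually cyclic groups are hyperbolic, so their Dehn
functions, and hence both averages, are $O(n)$. \qed

Finally we check that the threshold is attained. The upper bound is Young's dyadic argument~\cite{Y}. We repeat it
because his words may contain the identity as a letter, and it was asked in~\cite{BV} whether this affects the bound.

\begin{prop}\label{abelian}
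For every finite presentation of an abelian group of rank at least two, there are $c,C>0$ such that
$cn\ln n\le\Dm(n)\le Cn\ln n$ for all large $n$.
\end{prop}

\demo Let $\chi\colon G\to\mathbb Z^k$ be an epimorphism with finite kernel. Take a uniform word in a non-empty
$S_G(n)$, with prefixes $x_0,\dots,x_n$. The images of its letters under $\chi$ are bounded exchangeable vectors with
sum zero. So the expected scalar product of any two of them at different positions is non-positive. It follows that
$\E\,d(x_s,x_t)^2=O(t-s)$ for $s<t$.

Bisect $[0,n]$ repeatedly at integer points until all intervals have length one, and join the ends of each interval by a
geodesic. This decomposes the word into $n$ loops of bounded area and $O(\ln n)$ generations of geodesic triangles.
Since $D(n)=O(n^2)$, the expected total area of each generation is $O(n)$. Thus $\Ds(n)=O(n\ln n)$, and the same bound
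follows for $\Dm$. The lower bound is now Theorem~\ref{precise}(ii). \qed

\section*{Appendix}

Bogopolski and Ventura~\cite{BV} argue that the most natural average is the one over freely reduced words. Let $D'(n)$
be the mean area of the reduced words in $S_G(n)$, or $0$ if there are none. The gap theorem holds for $D'$ as well.
Indeed, the number of words of length $n$ that reduce to a given reduced word depends only on the length of that word,
and free reduction does not change area. So $\Ds(n)$ is a weighted average of the numbers $D'(k)$ with $k\le n$. If
$D'(n)=o(n\ln n)$, then $\Ds(n)=o(n\ln n)$. By Theorem~\ref{gap}, \emph{a finitely presented amenable group with
$D'(n)=o(n\ln n)$ is virtually cyclic.}

The same paper introduces the open mean Dehn function. Choose one word representing each element of $G$, and let
$\widetilde w$ be the chosen word for the element represented by $w$. Then $\Dos(n)$ is the mean of
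$\area(w\widetilde w^{-1})$ over all words of length $n$. Suppose that $G$ is not virtually cyclic and that
$H_\infty=0$. We show that, for all large $n$ and whatever the choice of representatives,
$$
\Dos(n)\ge\frac c2\,n\ln\frac{n}{2H(n)+1},
$$
where $c$ is the constant of Theorem~\ref{count}.

Let $w$ be a uniform word of length $n$, representing $g$. Given $w$, let $w'$ be a uniform word of length $n$
representing the same $g$. Then $w'$ is also uniform among all words of length $n$, and each possible pair has
probability $(2r)^{-2n}/p_n(g)$. By Markov's inequality, $p_n(g)\ge e^{-4H(n)}$ with probability at least $3/4$. Apply
Theorem~\ref{count} to the length $2n$ with $k=n/(2H(n)+1)$, which tends to infinity. We obtain
$$
\Pr\big(\area(ww'^{-1})\le2cn\ln k\big)\le\tfrac14+e^{4H(n)}e^{-2n/k}=\tfrac14+e^{-2}<\tfrac12 .
$$
Thus $\E\area(ww'^{-1})\ge cn\ln k$. On the other hand,
$\area(ww'^{-1})\le\area(w\widetilde w^{-1})+\area(w'\widetilde w^{-1})$, and the right side has expectation
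$2\Dos(n)$. This proves the inequality. In particular, $\Dos(n)$ is at least a constant times $n\ln n$ for large $n$
whenever $H(n)=O(n^{1-\varepsilon})$.

\begin{thebibliography}{99}

\bibitem{A} G. Alexopoulos, A lower estimate for central probabilities on polycyclic groups, \emph{Canad. J. Math.} 44
(1992), 897--910.

\bibitem{BV} O. Bogopolski and E. Ventura, The mean Dehn functions of abelian groups, arXiv:math/0606273.

\bibitem{Bo} B. H. Bowditch, A short proof that a subquadratic isoperimetric inequality implies a linear one,
\emph{Michigan Math. J.} 42 (1995), 103--107.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, The structure of approximate groups, \emph{Publ. Math. IH\'ES} 116
(2012), 115--221.

\bibitem{GG} J. Garc\'{\i}a-Mej\'{\i}a and A. Goldsborough, Random Dehn function of groups, arXiv:2411.12715.

\bibitem{G} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182,
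Cambridge Univ. Press, 1993.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale limit theory and its application}, Academic Press, 1980.

\bibitem{H} T. Hutchcroft, Small-ball estimates for random walks on groups, arXiv:2406.17587.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann.
Probab.} 11 (1983), 457--490.

\bibitem{K} H. Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem{KR} E. G. Kukina and V. A. Roman'kov, Subquadratic growth of the averaged Dehn function for free abelian
groups, \emph{Siberian Math. J.} 44 (2003), 605--610.

\bibitem{LP} J. R. Lee and Y. Peres, Harmonic maps on amenable graphs and a diffusive lower bound for random walks,
\emph{Ann. Probab.} 41 (2013), 3392--3419.

\bibitem{LO} R. Lyons and S. Oveis Gharan, Sharp bounds on random walk eigenvalues via spectral embedding, \emph{Int.
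Math. Res. Not.} (2018), 7555--7605.

\bibitem{LPSZ} R. Lyons, Y. Peres, X. Sun and T. Zheng, Occupation measure of random walks and wired spanning forests in
balls of Cayley graphs, arXiv:1705.03576.

\bibitem{PS} Ch. Pittet and L. Saloff-Coste, On the stability of the behavior of random walks on groups, \emph{J. Geom.
Anal.} 10 (2000), 713--737.

\bibitem{SZ} L. Saloff-Coste and T. Zheng, Random walks on free solvable groups, \emph{Math. Z.} 279 (2015), 811--848.

\bibitem{SY} B. Schapira and R. Young, Windings of planar random walks and averaged Dehn function, \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} 47 (2011), 130--147.

\bibitem{Si} A. Sisto, Tracking rates of random walks, \emph{Israel J. Math.} 220 (2017), 1--28.

\bibitem{Sp} F. Spitzer, Some theorems concerning 2-dimensional Brownian motion, \emph{Trans. Amer. Math. Soc.} 87
(1958), 187--197.

\bibitem{Y} R. Young, Averaged Dehn functions for nilpotent groups, \emph{Topology} 47 (2008), 351--367.

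\end{thebibliography}

\end{document}
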